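\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the Molev--Sagan rule\\ for factorial Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{i}

Fix variables $x=(x_1,\dots,x_n)$. Throughout, a partition has at most $n$
parts and is identified with its diagram. The Schur polynomials
$$
s_\la(x)=\frac{\det\bigl[x_j^{\la_i+n-i}\bigr]_{1\le i,j\le n}}
{\prod_{i<j}(x_i-x_j)}
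$$
are a basis of the symmetric polynomials in $x$, and the
Littlewood--Richardson rule~\cite{LR} describes the structure constants in
$$
s_\la(x)s_\mu(x)=\sum_\nu c_{\la\mu}^\nu\,s_\nu(x).
$$

We recall the form of the rule that will be relevant here. Let $(i,j)$ be the
cell in row $i$ and column $j$. Declare $(i,j)<(i',j')$ if $j>j'$, or if
$j=j'$ and $i<i'$. This is \emph{column order}, and listing the entries of a
tableau in this order produces its \emph{column word}. Write $\rho\to\sigma$
when the partition $\sigma$ is the partition $\rho$ with one more cell. A chain
\begin{equation}\label{R}
R:\ \mu=\rho^{(0)}\to\rho^{(1)}\to\dots\to\rho^{(l)}=\nu
\end{equation}
is determined by $\mu$ and its \emph{Yamanouchi symbol} $r_1\dots r_l$, where
$r_i$ is the row that grows at step $i$. Then $c_{\la\mu}^\nu$ counts the
semistandard tableaux of shape $\la$ whose column word is the Yamanouchi
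symbol of a chain from $\mu$ to $\nu$.

The factorial Schur functions $s_\la(x|a)$ deform the $s_\la(x)$ by a sequence
of parameters $a$. They were studied by Biedenharn and Louck~\cite{BL} for a
particular sequence, and by Macdonald~\cite{M1} and Goulden and
Greene~\cite{GG} in general. Molev and Sagan~\cite[Theorem~3.1]{MS} extended
the rule above to the product $s_\theta(x|b)s_\mu(x|a)$, where $\theta$ is a
skew diagram and $b$ is a second sequence. Their result, stated below as
Theorem~\ref{main}, is a sum over tableaux in which some entries are barred.
Our purpose is to give a short proof of it in full generality.

The argument in~\cite{MS} derives a recurrence for the coefficients from
Okounkov's vanishing theorem, and checks the recurrence by a bijection on
barred tableaux with three cases. Molev~\cite{M2} takes the same route.
Zinn-Justin~\cite{Z} uses the Yang--Baxter equation to recover formulas
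of~\cite{MS} and of Knutson and Tao~\cite{KT} in terms of puzzles.
Samuel~\cite{S1} obtains a different formula, valid for a class of double
Schubert polynomials, from a Pieri rule.

The closest work is that of Stembridge and Kreiman. Stembridge~\cite{S2}
proves the classical rule by writing the product as a sum of alternants and
cancelling the unwanted ones with the involutions of Bender and
Knuth~\cite{BK}, applied to the left of the first offending column;
see~\cite{G,RS} for related cancellation proofs. Kreiman carries this plan out
for factorial alternants with $a=b$ in~\cite{K1}, and for expansions into
ordinary Schur polynomials in~\cite{K2}. In both papers the product is first
expanded completely, so the involutions have to be lifted to decorated
tableaux. In~\cite{K1} this calls for an auxiliary class of hatted tableaux
and two technical lemmas whose proofs occupy three sections.

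We keep the alternants of Stembridge and Kreiman and the free cells of Bender
and Knuth, but change the order of the steps. The product is expanded one cell
at a time, and an unwanted term is discarded as soon as it appears. At that
moment the remaining cells carry neither bars nor parameters $a_i$. Their
generating function is symmetric in two adjacent variables
(Proposition~\ref{sym}), and this makes the term vanish. No involution or
bijection on barred tableaux is needed, and neither is the vanishing theorem
or the classical rule. In Section~\ref{rev} we note that the formula
of~\cite{K1} is a special case, so the same proof covers it.

\section{Preliminaries}\label{p}

Let $a=(a_i)_{i\in\ZZ}$ and $b=(b_i)_{i\in\ZZ}$ be sequences of variables. All
polynomials in $x$ have coefficients in $\ZZ[a,b]$. Put
$(y|a)^k=(y-a_1)\cdots(y-a_k)$. For a partition $\la$ define
\begin{equation}\label{det}
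s_\la(x|a)=\frac{\det\bigl[(x_j|a)^{\la_i+n-i}\bigr]_{1\le i,j\le n}}
{\prod_{i<j}(x_i-x_j)}.
\end{equation}
The terms of top degree in $x$ add up to $s_\la(x)$, so these polynomials are
again a basis of the symmetric polynomials. For a skew diagram $\theta$ define
\begin{equation}\label{tab}
s_\theta(x|b)=\sum_T\prod_{\al\in\theta}
\bigl(x_{T(\al)}-b_{T(\al)+c(\al)}\bigr).
\end{equation}
Here $c(i,j)=j-i$ is the content of a cell, and $T$ ranges over the
semistandard tableaux of shape $\theta$: fillings by $1,\dots,n$ that increase
weakly along rows and strictly down columns. Macdonald~\cite{M1} showed
that~(\ref{tab}) agrees with~(\ref{det}) when $\theta=\la$ and $b=a$. The
proof of Theorem~\ref{main} does not use this fact.

For a polynomial $f$ set
$$
\cA(f)=\frac{\sum_{\sigma\in S_n}\sgn(\sigma)\,
f(x_{\sigma(1)},\dots,x_{\sigma(n)})}{\prod_{i<j}(x_i-x_j)}.
$$
The operator $\cA$ is linear over the symmetric polynomials, and $\cA(f)=0$
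whenever $f$ is symmetric in two of the variables. For any $n$-tuple $\rho$ of
nonnegative integers set
$$
X_\rho=\prod_{i=1}^n(x_i|a)^{\rho_i+n-i}
\qquad\text{and}\qquad
(a_\rho)_r=a_{\rho_r+n-r+1}.
$$
Let $\ve_1,\dots,\ve_n$ be the unit vectors in $\ZZ^n$.

\begin{prop}\label{easy}
Let $\rho$ be a partition.
\begin{enumerate}
\item[\rm(i)] $\cA(X_\rho)=s_\rho(x|a)$.
\item[\rm(ii)] $(x_r-y)X_\rho=\bigl((a_\rho)_r-y\bigr)X_\rho+X_{\rho+\ve_r}$
for $1\le r\le n$ and any $y$.
\item[\rm(iii)] If $\rho+\ve_r$ is not a partition, then $r>1$ and
$X_{\rho+\ve_r}$ is symmetric in $x_{r-1}$ and $x_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is the expansion of the determinant in~(\ref{det}). Part (ii)
restates the equality $X_{\rho+\ve_r}=(x_r-(a_\rho)_r)X_\rho$. In (iii) we must
have $r>1$ and $\rho_{r-1}=\rho_r$, so $x_{r-1}$ and $x_r$ both occur in
$X_{\rho+\ve_r}$ with the exponent $\rho_r+n-r+1$.
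\end{proof}

\section{Computing the coefficients}\label{cc}

Fix a skew diagram $\theta$ and a partition $\mu$. We seek the coefficients in
\begin{equation}\label{cab}
s_\theta(x|b)\,s_\mu(x|a)=\sum_\nu c_{\theta\mu}^\nu(a,b)\,s_\nu(x|a).
\end{equation}

A \emph{barred tableau} is a semistandard tableau with bars placed over some
of its entries. Let $\cT(\theta,\nu/\mu)$ be the set of barred tableaux of
shape $\theta$ whose barred entries, taken in column order, spell the
Yamanouchi symbol of a chain~(\ref{R}). Such a tableau determines its chain.
For an unbarred cell $\al$ put $\rho(\al)=\rho^{(i)}$, where $i$ is the number
of barred cells preceding $\al$. For instance, if $n=2$, $\theta=(2,2)$,
$\mu=\emptyset$ and $\nu=(1,1)$, then
\begin{equation}\label{ex}
\cT(\theta,\nu/\mu)=\left\{\
\begin{matrix}1&\ol1\\2&\ol2\end{matrix}\ ,\quad
\begin{matrix}1&\ol1\\\ol2&2\end{matrix}\ ,\quad
\begin{matrix}\ol1&1\\\ol2&2\end{matrix}\ \right\}.
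\end{equation}
In these three tableaux the unbarred cells have $\rho(\al)=(1,1)$, $(1)$ and
$\emptyset$, respectively.

\begin{thm}[Molev and Sagan]\label{main}
If $\mu\not\subseteq\nu$ then $c_{\theta\mu}^\nu(a,b)=0$. Otherwise
$$
c_{\theta\mu}^\nu(a,b)=\sum_{T\in\cT(\theta,\nu/\mu)}\
\prod_{\substack{\al\in\theta\\ T(\al)\ \mathrm{unbarred}}}
\Bigl((a_{\rho(\al)})_{T(\al)}-b_{T(\al)+c(\al)}\Bigr).
$$
\end{thm}

For $b=a$ and $\theta=\la$ the theorem gives the structure constants of the
basis~(\ref{det}). For $\mu=\emptyset$ it expands a skew factorial Schur
function in that basis. When $|\nu|=|\theta|+|\mu|$ every entry is barred, and
for $\theta=\la$ one recovers the rule of Section~\ref{i}.

The proof consists of two propositions. Let $\be_1<\dots<\be_N$ be the cells
of $\theta$ in column order. For a word $w$ of length $p\le N$ in the letters
$1,\dots,n$, let $\cS(w)$ be the set of semistandard tableaux of shape
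$\theta$ whose column word begins with $w$. We call $\be_{p+1},\dots,\be_N$
the \emph{unread} cells, and put
$$
F_w=\sum_{T\in\cS(w)}\ \prod_{\al\ \mathrm{unread}}
\bigl(x_{T(\al)}-b_{T(\al)+c(\al)}\bigr).
$$
Thus $F_\emptyset=s_\theta(x|b)$. Sorting the tableaux by their entry in
$\be_{p+1}$ gives
\begin{equation}\label{rec}
F_w=\sum_{r=1}^n\bigl(x_r-b_{r+c(\be_{p+1})}\bigr)F_{wr}\qquad(p<N).
\end{equation}

\begin{prop}\label{sym}
Let $1\le k<n$. If $w$ is empty or ends with the letter $k+1$, then $F_w$ is
symmetric in $x_k$ and $x_{k+1}$.
\end{prop}

\begin{proof}
Let $T\in\cS(w)$. Call a cell containing $k$ or $k+1$ \emph{paired} if both
values occur in its column, and \emph{single} otherwise. Call it \emph{free}
if it is single and unread. If $w$ is nonempty, the entries below $\be_p$
exceed $k+1$. So in all cases an unread $k$ or $k+1$ lies in a column that is
entirely unread.

If a $k$ is paired, so is every $k$ to its left in the same row. Indeed, the
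cell beneath such a $k$ belongs to $\theta$, and its entry is greater than $k$
and at most $k+1$. In the same way, if a $k+1$ is paired, so is every $k+1$ to
its right. Hence each row lists first its paired $k$'s, then its single cells,
and then its paired $(k+1)$'s. The unread cells form the left part of the row,
so the free cells of the row form an interval $I$.

When $I$ is nonempty, its neighbors in $\theta$ satisfy the following bounds.
\begin{itemize}
\item Entries above $I$ are less than $k$ and entries below $I$ are greater
than $k+1$, because free cells are single.
\item The entry just left of $I$ is at most $k$. Its cell is unread but not
free, so it holds a paired $k$ or a smaller value.
\item The entry just right of $I$ is at least $k+1$. Otherwise it is a $k$
that follows a single cell, so it is single. As it is not free, it has been
read. The column to its left is entirely unread, so it lies in the column of
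$\be_p$. But that column contains $k+1$, a contradiction.
\end{itemize}
Therefore the intervals $I$ can be refilled, independently of each other, with
arbitrary weakly increasing words in $k$ and $k+1$. The result is always a
member of $\cS(w)$ with the same free cells. This divides $\cS(w)$ into
classes, and it is enough to show that each class makes a symmetric
contribution to $F_w$.

Write $y=x_k$ and $z=x_{k+1}$. The contribution of a class is a product of
factors of three kinds. An unread entry other than $k$ and $k+1$ gives a
factor involving neither $y$ nor $z$. The unread paired cells form vertical
dominoes, and a domino with upper cell $\al$ gives
$(y-b_{k+c(\al)})(z-b_{k+c(\al)})$. Finally, consider an interval $I$ with $m$
cells and leftmost cell $\al$, and put $d_i=b_{k+c(\al)+i}$. Summing over the
number $t$ of $k$'s placed in $I$ gives the factor
$$
\sum_{t=0}^m\ \prod_{i=0}^{t-1}(y-d_i)\prod_{i=t+1}^{m}(z-d_i)
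=\frac{\prod_{i=0}^m(y-d_i)-\prod_{i=0}^m(z-d_i)}{y-z}.
$$
The equality holds because the sum telescopes when its $t$th term is
multiplied by $y-z=(y-d_t)-(z-d_t)$. All three kinds of factor are symmetric
in $y$ and $z$.
\end{proof}

Now let $u$ be a word of length $p\le N$ in which some letters are barred. Let
$F_u$ mean $F_w$, where $w$ is $u$ without its bars. Define an $n$-tuple
$\rho[u]$ and a weight $\wt(u)$ by $\rho[\emptyset]=\mu$, $\wt(\emptyset)=1$
and, for $p<N$,
\begin{align*}
\rho[ur]&=\rho[u],&
\wt(ur)&=\wt(u)\bigl((a_{\rho[u]})_r-b_{r+c(\be_{p+1})}\bigr),\\
\rho[u\ol r]&=\rho[u]+\ve_r,&
\wt(u\ol r)&=\wt(u).
\end{align*}
Call $u$ \emph{admissible} if $\rho[u']$ is a partition for every prefix $u'$
of $u$, including $u$ itself.

\begin{prop}\label{exp}
For every $p$ with $0\le p\le N$,
\begin{equation}\label{step}
s_\theta(x|b)\,s_\mu(x|a)=\sum_u\wt(u)\,\cA\bigl(X_{\rho[u]}F_u\bigr),
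\end{equation}
where $u$ ranges over the admissible words of length $p$.
\end{prop}

\begin{proof}
By Proposition~\ref{sym}, $F_\emptyset=s_\theta(x|b)$ is symmetric in all the
variables. Hence $\cA(X_\mu F_\emptyset)=s_\theta(x|b)\cA(X_\mu)$, and
Proposition~\ref{easy}(i) gives the case $p=0$.

Let $u$ be admissible of length $p<N$. By~(\ref{rec}) and
Proposition~\ref{easy}(ii),
$$
\wt(u)X_{\rho[u]}F_u=\sum_v\wt(v)X_{\rho[v]}F_v,
$$
where $v$ ranges over the $2n$ words $ur$ and $u\ol r$. If $v$ is not
admissible, then $v=u\ol r$ and $\rho[u]+\ve_r$ is not a partition. In this
case $r>1$, and both $X_{\rho[v]}$ and $F_v$ are symmetric in $x_{r-1}$ and
$x_r$, by Propositions~\ref{easy}(iii) and~\ref{sym}. So
$\cA(X_{\rho[v]}F_v)=0$. Applying $\cA$ and summing over $u$ shows that the
right side of~(\ref{step}) is the same for $p+1$ as for $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
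Take $p=N$ in~(\ref{step}). Then $F_u=1$ if $u$ is the column word of a barred
tableau $T$ of shape $\theta$, and $F_u=0$ otherwise. Such a word is admissible
with $\rho[u]=\nu$ exactly when $T\in\cT(\theta,\nu/\mu)$, which forces
$\mu\subseteq\nu$. In that case $\wt(u)$ is the product attached to $T$ in the
theorem, and $\cA(X_{\rho[u]})=s_\nu(x|a)$. Comparison with~(\ref{cab})
finishes the proof.
\end{proof}

To see the argument at work, return to~(\ref{ex}). The only semistandard
tableau has column word $1212$. The word $1\ol2$ is discarded at the second
step, since
$$
X_{(0,1)}F_{12}=(x_1-a_1)(x_2-a_1)(x_1-b_1)(x_2-b_1)
$$
is symmetric. Thus $1\ol2\,\ol12$ never arises. The words $\ol1\,\ol212$,
$\ol121\ol2$ and $12\ol1\,\ol2$ survive and give
$$
c_{\theta\mu}^{\nu}(a,b)
=(a_3-b_1)(a_2-b_1)+(a_1-b_2)(a_3-b_1)+(a_2-b_2)(a_1-b_2).
$$

The example also shows that the use of columns is essential. When all $a_i=0$
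and all $b_i=-1$, this coefficient is $3$. Reading by rows would give the word
$1122$, which has four subwords $12$.

\section{A multiplication rule with reverse tableaux}\label{rev}

Because $\theta$ may be skew and $b$ is independent of $a$, the theorem
contains a second rule for the structure constants of the basis~(\ref{det}).
Given a partition $\la$, choose $M$ larger than its numbers of rows and
columns, and let $\la^*$ be the skew diagram obtained from $\la$ by the half
turn $(i,j)\mapsto(M-i,M-j)$.

\begin{cor}[Kreiman, Molev]\label{km}
The coefficient of $s_\nu(x|a)$ in $s_\la(x|a)s_\mu(x|a)$ is
$$
\sum_{T\in\cT(\la^*,\nu/\mu)}\
\prod_{\substack{\al\in\la^*\\ T(\al)\ \mathrm{unbarred}}}
\Bigl((a_{\rho(\al)})_{T(\al)}-a_{n+1-T(\al)-c(\al)}\Bigr).
$$
\end{cor}

\begin{proof}
The half turn negates contents. Together with the substitution
$r\mapsto n+1-r$ on entries, it matches the semistandard tableaux of shapes
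$\la$ and $\la^*$. So for $b_i=a_{n+1-i}$, formula~(\ref{tab}) and its
agreement with~(\ref{det}) give
$$
s_{\la^*}(x|b)=s_\la(x_n,\dots,x_1|a)=s_\la(x|a).
$$
Now apply Theorem~\ref{main} with $\theta=\la^*$.
\end{proof}

\noindent
\textbf{Remark.} After barred and unbarred entries are interchanged,
Corollary~\ref{km} is the main formula of~\cite{K1}; an equivalent one was
found independently in~\cite{M2}. Those papers also show that each nonzero
summand is a product of differences $a_i-a_j$ with $i>j$, in our indexing.
That is a separate argument, which we do not repeat.

\end{document}
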